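\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{The game chromatic number of sparse and dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $G$ and a positive integer $k$, the coloring game is played by Alice and Bob, who take turns coloring vertices of $G$ with one of $k$ colors so that adjacent vertices receive distinct colors. Alice wins if every vertex is eventually colored. The least $k$ for which she has a winning strategy is the game chromatic number of $G$. In this paper we determine the asymptotic value of this parameter for the random graph $G(n,p)$. If $np \to \infty$ and $p$ is bounded away from $1$, then it is asymptotically almost surely $(1+o(1)) n/\log_b (np)$, where $b = 1/(1-p)$. This is twice the chromatic number, and it is the value predicted by random play. Our result settles a conjecture of Bohman, Frieze and Sudakov, which was previously known only for $p = n^{-o(1)}$.
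\end{abstract}

\section{Introduction}\label{intro}

The study of graph coloring against an opponent began with a question of Brams about maps, published by Gardner~\cite{Gardner}, and was extended to general graphs by Bodlaender~\cite{Bodlaender}. Early results on forests~\cite{FKKT} and on planar graphs~\cite{KT} have since grown into a large literature (see, e.g., the survey~\cite{BGKZ}). Let $G$ be a graph and let $k$ be a positive integer. In the \emph{coloring game} on $G$ with $k$ colors, two players, called Alice and Bob, move alternately, with Alice going first. A color from $\{1, \ldots, k\}$ is \emph{available} at a vertex if it appears on none of its neighbors. A move consists of selecting an uncolored vertex and assigning it an available color. Bob wins as soon as some uncolored vertex has no available color, and Alice wins if all vertices get colored. The \emph{game chromatic number} $\chi_g(G)$ is the least $k$ for which Alice has a winning strategy. Clearly $\chi(G) \leq \chi_g(G)$.

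A recurring theme in games on graphs, which originates in the work of Chv\'atal and Erd\H{o}s~\cite{CE}, is the \emph{probabilistic intuition}: the outcome of optimal play can often be guessed by letting both players move at random. Consider the coloring game on the binomial random graph $G(n,p)$, and write $d = np$ and $b = 1/(1-p)$. Under random play the color classes should grow at roughly equal rates. Near the end of the game, a typical vertex should therefore have about $k (1-p)^{n/k}$ available colors. This quantity changes from a negative power of $d$ to a positive one as $k$ passes $n/\log_b d$, which suggests that $\chi_g(G(n,p))$ is close to $n/\log_b d$. For comparison, Bollob\'as~\cite{Bol} and \L uczak~\cite{L1} proved that, if $d \to \infty$ and $p$ is bounded away from $1$, then asymptotically almost surely (a.a.s.) $\chi(G(n,p)) = (1+o(1)) n/(2 \log_b d)$.

The game on $G(n,p)$ was first analyzed by Bohman, Frieze and Sudakov~\cite{BFS}. They proved that, if $p$ is bounded away from $1$ and $d$ is at least a sufficiently large power of $\log n$ (depending on $\varepsilon > 0$), then a.a.s.
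$$
(1 - \varepsilon) \frac{n}{\log_b d} \leq \chi_g(G(n,p)) \leq (2 + \varepsilon) \frac{n}{\log_b d} \,.
$$
They conjectured that $n/\log_b d$ is the correct asymptotic value. Keusch and Steger~\cite{KS} confirmed this for $p = n^{-o(1)}$. Frieze, Haber and Lavrov~\cite{FHL} treated sparse graphs, including those for which $d$ is a large constant. They showed that a.a.s. $\alpha d/\log d \leq \chi_g(G(n,p)) \leq C d/\log d$ for every $\alpha < 4/7$ and some large constant $C$. To the best of our knowledge, these are the strongest bounds to date. In particular, the asymptotic value was not known for any $p \leq n^{-\gamma}$ with $\gamma > 0$ fixed and $d \to \infty$.

In this paper we prove the conjecture at every density. Our main result is a strategy for Alice. It specifies only which vertices she selects, and not which colors she gives them.

\begin{theorem} \label{th::Alice}
For every $\varepsilon > 0$ and $c > 0$ there exists a constant $d_0$ such that, if $d_0/n \leq p = p(n) \leq 1 - c$, then a.a.s. Alice has a winning strategy for the coloring game on $G(n,p)$ with $k$ colors for every $k \geq (1 + \varepsilon) n/\log_b (np)$. This remains true if Bob decides which available color is assigned to each vertex that Alice selects.
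\end{theorem}

The next theorem shows that this number of colors is asymptotically optimal. It is new when $np$ is smaller than the power of $\log n$ required in~\cite{BFS}.

\begin{theorem} \label{th::Bob}
For every $\varepsilon > 0$ and $c > 0$ there exists a constant $d_0$ such that, if $d_0/n \leq p = p(n) \leq 1 - c$, then a.a.s. Bob has a winning strategy for the coloring game on $G(n,p)$ with $k$ colors for every $k \leq (1 - \varepsilon) n/\log_b (np)$.
\end{theorem}

Together with the results of~\cite{Bol, L1}, these theorems immediately give the following.

\begin{corollary} \label{cor::main}
If $np \to \infty$ and $p$ is bounded away from $1$, then a.a.s.
$$
\chi_g(G(n,p)) = (1+o(1)) \frac{n}{\log_b (np)} = (2+o(1)) \chi(G(n,p)) \,.
$$
In particular, if also $p = o(1)$, then a.a.s. $\chi_g(G(n,p)) = (1+o(1)) d/\log d$, where $d = np$.
\end{corollary}

Our approach resembles one which Hefetz, Krivelevich and Tan~\cite{HKT} used for the Waiter-Client non-$k$-colorability game. There, Client makes no attempt to prevent exceptional vertices from appearing. Instead, a first moment count over a family of dense configurations ensures that the exceptional vertices span a sparse graph, which can then be dealt with separately. In the coloring game, the exceptional vertices are those with few available colors. As in~\cite{BFS}, a counting argument shows that, up to logarithmic factors, at most $n/A$ vertices have fewer than $A$ available colors, provided that a typical vertex has many more. A set of this size has average degree about $d/A$. This is smaller than $A$ only if $A > \sqrt{d}$, and a typical vertex keeps that many colors only if $k$ is at least about $2n/\log_b d$.

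To remove the factor $2$, we count configurations which record colors as well as edges. An edge from a newly colored vertex to $v$ is counted only if it takes an available color away from $v$. Dense configurations of this kind may exist, because Bob influences which colors are available. However, we show that in every position they are all met by a small set of vertices. Alice recomputes this set at regular intervals and colors it, and while doing so she relies on the sparseness she obtained in the previous interval.

We use several other known ideas. Giving priority to vertices with few available colors, and letting Bob repeat Alice's last color, both come from~\cite{BFS}. The analysis of the former is in the spirit of the Box game of~\cite{CE}, which also plays a role in~\cite{KS}. As in~\cite{FHL}, the most endangered vertices are handled by exploiting the tree-like structure of very small sets. For this we combine Kierstead's activation strategy~\cite{Kierstead} with a closure operation similar to that of \L uczak~\cite{L2}.

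\section{Preliminaries} \label{sec::prelim}

All logarithms without a subscript are natural. We have not tried to optimize any constants. In every statement, $d = np$ is assumed to be sufficiently large in terms of $\varepsilon$ and $c$, and $n$ tends to infinity. We set
$$
s = \log_b d, \qquad \textrm{so that} \qquad (1-p)^s = 1/d \,.
$$
Since $p \leq \log b \leq p/c$ and $d \leq n$, we have
\begin{equation} \label{eq::s}
\frac{c \log d}{p} \leq s \leq \frac{\log d}{p} \,, \qquad \frac{d}{\log d} \leq \frac{n}{s} \leq \frac{d}{c \log d} \,, \qquad s \geq c \log n \,.
\end{equation}

The vertex set of $G = G(n,p)$ is $V = \{1, \ldots, n\}$. For $C \subseteq V$, let $\overline{N}(C)$ denote the set of vertices outside $C$ which have no neighbor in $C$. During a game, \emph{time $t$} refers to the position in which exactly $t$ vertices are colored, and \emph{move $t$} leads from time $t-1$ to time $t$. The \emph{class} of a color is the set of vertices which currently have that color.

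We will use the following standard estimates (see, e.g.,~\cite{JLR}). If $X$ is a sum of independent indicator random variables and $x > 0$, then
\begin{eqnarray}
Pr(X \geq x) &\leq& (e \mu/x)^x \quad \textrm{ whenever } \mathbb{E}(X) \leq \mu \,, \label{eq::upper} \\
Pr(X \leq \mu/2) &\leq& e^{-\mu/8} \quad \textrm{ whenever } \mathbb{E}(X) \geq \mu \,. \label{eq::lower}
\end{eqnarray}
A set of size $N$ has at most $(eN/x)^x$ subsets of size at most $x$, for $0 < x \leq N$. Finally, if $0 \leq y_m(n) \leq 1/2$ for all $m$, and $y_m(n) \to 0$ for every fixed $m$, then $\sum_{m \geq 1} y_m(n)^m = o(1)$.

\bigskip

Next, we prove two results about very small sets. The first is a routine calculation.

\begin{lemma} \label{lem::sparse}
A.a.s. every non-empty set of $m \leq 8 n d^{-50}$ vertices of $G(n,p)$ spans fewer than $1.1 m$ edges.
\end{lemma}

\begin{proof}
By~\eqref{eq::upper}, the expected number of sets of size $m$ which violate the statement is at most
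$$
\left(\frac{en}{m}\right)^m \left(\frac{e m p}{2}\right)^{1.1 m} \leq \left(4 d^{1.1} (m/n)^{0.1}\right)^m \leq \left(5 (m/n)^{0.07}\right)^m ,
$$
where the last inequality holds since $d^{50} \leq 8n/m$. The sum over all relevant $m$ is $o(1)$.
\end{proof}

The second result lets Alice protect a very small set of vertices, even when this set is revealed to her gradually. Its proof is the activation strategy of~\cite{Kierstead}, applied to an ordering which is built during the game.

\begin{lemma} \label{lem::activation}
Let $G$ be a graph in which every non-empty set of $m \leq 8M$ vertices spans fewer than $1.1 m$ edges. Consider a sequence of consecutive moves of the coloring game on $G$, starting from an arbitrary position. Before each move, some uncolored vertices may be declared \emph{critical}, at most $M$ in total. Suppose that whenever it is Alice's turn, some critical vertex is uncolored. Then Alice can select her vertices so that the following properties hold at all times.
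\begin{description}
\item [(i)] She has made at most $6x$ moves in this sequence, where $x$ is the number of vertices declared so far.
\item [(ii)] Every uncolored critical vertex has at most $12$ neighbors which were colored after it was declared.
\end{description}
\end{lemma}

\begin{proof}
Alice maintains a set $Z$, which is initially empty. A \emph{link} of $Z$ is a path of length $2$, $3$ or $4$ whose two endpoints lie in $Z$ and whose interior vertices lie outside $Z$. Whenever new vertices are declared, she adds them to $Z$, and then adds the interiors of links, one at a time, until $Z$ has no link. The vertices added to $Z$ in one such update form a \emph{batch}.

A link with $j \leq 3$ interior vertices adds at least $j + 1 \geq 4j/3$ edges to $G[Z]$. Hence $Z$ spans at least $4(|Z| - x)/3$ edges. If $|Z|$ ever reached $6x > 0$, then at the first such moment we would have $|Z| \leq 6x + 2 \leq 8M$, and $Z$ would span at least $10|Z|/9$ edges. This is impossible, so $|Z| \leq 6x$. Alice will only select vertices of $Z$, which proves (i).

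We now define a linear order $\prec$ on $Z$. Each batch $Y$ is placed after all previous batches, and is ordered from its last vertex to its first as follows. Let $Y' \subseteq Y$ be the set of vertices which have not yet been placed. If $G[Y']$ has a vertex of degree at most $1$, we place it last in $Y'$. Otherwise, $G[Y']$ has two adjacent vertices $u, w$ of degree $2$. Indeed, if it did not, then by letting every vertex of degree at least $3$ pass $1/5$ of a unit to each of its neighbors of degree $2$, we would find that $G[Y']$ has average degree at least $2.4$. We place $w$ last in $Y'$ and $u$ immediately before it. Vertices outside $Z$ are regarded as coming after all vertices of $Z$. Note that the set of predecessors of a vertex of $Z$ never changes.

For $v \in Z$, let $R(v)$ be the set of vertices $y \prec v$ such that $y$ is adjacent to $v$, or $y$ and $v$ have a common neighbor which comes after $v$. We claim that $|R(v)| \leq 3$. Let $Y$ be the batch of $v$ and let $Z^-$ be the union of the earlier batches. Neither $Z^-$ nor $Z^- \cup Y$ has a link. Two distinct vertices of $R(v) \cap Z^-$ would be joined by a link of $Z^-$, so $|R(v) \cap Z^-| \leq 1$. Moreover, a common neighbor of two vertices of $Y$ must lie in $Z^- \cup Y$. In the ordering of $Y$, the only vertices with two earlier neighbors in $Y$ are those which played the role of $w$, and the later of these two neighbors is the corresponding $u$. Thus $u$ has one earlier neighbor in $Y$ and reaches at most one further vertex of $Y$ through $w$, and for every other vertex $v \in Y$ the set $R(v) \cap Y$ consists of its earlier neighbors in $Y$. Hence $|R(v) \cap Y| \leq 2$, as required.

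For a vertex $z$, let $f(z)$ be the earliest uncolored neighbor of $z$ which lies in $Z$ and precedes $z$, if there is one. Initially, no vertex is \emph{active}. On her turn, Alice looks at the vertex $z$ which Bob has just colored. If he has not yet moved in this sequence, or if $f(z)$ does not exist, then she selects the earliest uncolored vertex of $Z$. Otherwise she \emph{visits} $f(z)$ \emph{from} $z$. A visit to a vertex $y$ is carried out as follows. If $y$ is active, she selects it. If $y$ is not active, she makes it active and then visits $f(y)$ from $y$, or selects $y$ if $f(y)$ does not exist. This procedure terminates, since it always moves to an earlier vertex. Every vertex is visited at most twice.

Let $v$ be an uncolored critical vertex, and let $z$ be a neighbor of $v$ which was colored after $v$ was declared. At most $3$ such neighbors precede $v$, and at most one was colored by Bob in the most recent move. In every other case Alice has made a visit from $z$ at a time when $v$ belonged to $Z$. If Bob colored $z$, then she did so in her next move. If Alice colored $z$, then $z$ was already active, since $v \prec z$ is an uncolored neighbor of $z$, and she made the visit when she activated $z$. The vertex visited from $z$ belongs to $R(v) \cup \{v\}$, and this set receives at most $8$ visits in total. The number of neighbors in question is therefore at most $3 + 1 + 8 = 12$.
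\end{proof}

We prove Theorem~\ref{th::Alice} in Section~\ref{sec::many} and Theorem~\ref{th::Bob} in Section~\ref{sec::few}. Section~\ref{sec::openprob} discusses some questions which remain open.

\section{Games with many colors} \label{sec::many}

In this section we first establish two properties of $G(n,p)$ and then use them to prove Theorem~\ref{th::Alice}. Fix $0 < \eta \leq \min \{\varepsilon/20, 1/100\}$ such that $1/\eta$ is an integer, and set
$$
k_0 = \lceil (1 + 20 \eta) n/s \rceil, \qquad K = \eta^{-3}, \qquad N = \lceil n/K \rceil, \qquad m_0 = n d^{-7\eta} \,.
$$
Every integer $k \geq (1 + \varepsilon) n/s$ satisfies $k \geq k_0$, and $k_0 + 2 \leq d$ by~\eqref{eq::s}. Alice will keep track of the colors $1, \ldots, k_0$ and record every other color as $0$. Accordingly, in this section a \emph{partial coloring} is an arbitrary map from a subset of $V$ to $\{0, 1, \ldots, k_0\}$. We do not require it to be proper, so this notion does not depend on $G$. There are at most $d^n$ partial colorings.

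Given a partial coloring $\varphi$ and an integer $h \geq 0$, we say that a color $1 \leq i \leq k_0$ has \emph{type} $h$ if $h \eta s \leq |\varphi^{-1}(i)| < (h+1) \eta s$. At most $n/((1 - 9\eta) s) \leq (1 + 10 \eta) n/s$ colors have type greater than $1/\eta - 10$. Hence, there exists $0 \leq h \leq 1/\eta - 10$ such that at least $10 \eta^2 n/s$ colors have type $h$. Take the least such $h$, let $Q(\varphi)$ be the set of colors of this type, and put
$$
A(\varphi) = d^{1 - (h+3)\eta} \geq d^{7\eta} \qquad \textrm{and} \qquad B(\varphi) = d^{1 - (h+4)\eta} \geq d^{6\eta} \,.
$$
For the empty coloring we have $h = 0$ and $|Q(\varphi)| = k_0 \geq A(\varphi)$.

Our first lemma states that, for a long time after position $\varphi$, almost every vertex keeps many colors of $Q(\varphi)$.

\begin{lemma} \label{lem::lists}
A.a.s. the following holds for every partial coloring $\varphi$ and every extension $\psi$ of $\varphi$ to at most $2N$ additional vertices. For all but at most $m_0$ vertices $v$, at least $A(\varphi)$ colors of $Q(\varphi)$ are not used by $\psi$ on any neighbor of $v$.
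\end{lemma}

\begin{proof}
Fix $\varphi$ and $\psi$, and let $h$ be as above. At most $2N/(\eta s) \leq 3 \eta^2 n/s$ colors gain more than $\eta s$ vertices in passing from $\varphi$ to $\psi$. We can therefore fix disjoint sets $Q_1, Q_2 \subseteq Q(\varphi)$, each of size at least $3 \eta^2 n/s$, such that $|\psi^{-1}(i)| \leq (h+2) \eta s$ for every $i \in Q_1 \cup Q_2$.

Let $j \in \{1,2\}$. For $v \notin \psi^{-1}(Q_j)$, let $X_v$ be the number of colors of $Q_j$ which $\psi$ does not use on any neighbor of $v$. These random variables are independent. Each is a sum of independent indicators whose expectation is, by~\eqref{eq::s}, at least
$$
3 \eta^2 \cdot \frac{d}{\log d} \cdot d^{-(h+2)\eta} \geq \mu := d^{\eta/2} A(\varphi) \,.
$$
By~\eqref{eq::lower}, the probability that $X_v < A(\varphi)$ holds for at least $m_0/2$ of these vertices is at most
$$
2^n e^{- \mu m_0/16} \leq 2^n \exp \{- n d^{\eta/2}/16\} = o(d^{-2n}) \,.
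$$
Every vertex lies outside $\psi^{-1}(Q_1)$ or outside $\psi^{-1}(Q_2)$. The lemma thus follows by a union bound over $j$, $\varphi$ and $\psi$.
\end{proof}

The second lemma states that, once a small set of vertices has been excluded, a short sequence of moves cannot take many colors away from many vertices. A \emph{configuration} for $\varphi$ is a pair $(S, \sigma)$, where $S$ is a non-empty set of at most $m_0$ vertices, $\sigma$ is a partial coloring of at most $d^{\eta} |S|$ vertices, and both $S$ and the domain of $\sigma$ are disjoint from the domain of $\varphi$. The domain of $\sigma$ may intersect $S$. The \emph{loss} of $(S, \sigma)$ is the number of pairs $(v,i) \in S \times Q(\varphi)$ such that $\varphi$ does not use $i$ on any neighbor of $v$, but $\sigma$ does.

\begin{lemma} \label{lem::loss}
A.a.s. for every partial coloring $\varphi$ there exists a set $W(\varphi) \subseteq V$ of size at most $2 n d^{-5\eta}$ such that every configuration $(S, \sigma)$ for $\varphi$ with $S \cap W(\varphi) = \emptyset$ has loss less than $B(\varphi) |S|$. Moreover, for the empty coloring one can take $W(\varphi) = \emptyset$.
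\end{lemma}

\begin{proof}
Fix $\varphi$, let $h$ be as above and write $B = B(\varphi)$. The \emph{upper loss} of $(S, \sigma)$ is the number of pairs $(v,i) \in S \times Q(\varphi)$ such that $v$ has no neighbor in $\varphi^{-1}(i)$ and has a neighbor $u \in \sigma^{-1}(i)$ with $u > v$. The \emph{lower loss} is defined in the same way with $u < v$. The loss is at most the sum of the two. We call a configuration \emph{heavy} if its upper loss is at least $B|S|/2$. Everything we prove about heavy configurations applies to the lower loss as well.

The event that $(v,i)$ contributes to the upper loss depends only on the pairs joining $v$ to $\varphi^{-1}(i)$ and on those joining $v$ to larger vertices of $\sigma^{-1}(i)$. These sets of pairs are disjoint for distinct $(v,i)$. Hence the upper loss is a sum of independent indicators. For the same reason, if the sets $S_1, S_2, \ldots$ are pairwise disjoint, then the events that $(S_1, \sigma_1), (S_2, \sigma_2), \ldots$ are heavy are mutually independent, whatever $\sigma_1, \sigma_2, \ldots$ may be.

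Let $|S| = m$ and put $y_m = d^{-\eta} m/m_0 \leq d^{-\eta}$. The pair $(v,i)$ contributes with probability at most $d^{-h\eta} p |\sigma^{-1}(i)|$. The expected upper loss is therefore at most
$$
m \cdot d^{-h\eta} \cdot p \cdot d^{\eta} m = B m \cdot d^{5\eta} m/n = B m \cdot d^{-\eta} y_m \,,
$$
and so, by~\eqref{eq::upper},
\begin{equation} \label{eq::heavy}
Pr((S, \sigma) \textrm{ is heavy}) \leq \left(2 e d^{-\eta} y_m\right)^{Bm/2} \leq y_m^{Bm/2} \,.
\end{equation}
A partial coloring can be viewed as a subset of $V \times \{0, \ldots, k_0\}$. Thus, the number of configurations with $|S| = m$ is at most
\begin{equation} \label{eq::count}
\left(\frac{en}{m}\right)^m \left(\frac{e n d}{d^{\eta} m}\right)^{d^{\eta} m} \leq \left(\frac{nd}{m}\right)^{2 d^{\eta} m} \leq y_m^{- 4 d^{\eta} m/\eta} \leq y_m^{-Bm/4} \,,
\end{equation}
where the second inequality holds since $nd/m = d^{1 + 6\eta}/y_m \leq y_m^{-2/\eta}$ and the third holds since $B \geq d^{6\eta}$. Combining~\eqref{eq::heavy} and~\eqref{eq::count}, we find that the expected number of heavy configurations with $|S| = m$ is at most $y_m^{Bm/4}$. Since $m_0 \geq n^{1 - 7\eta} \to \infty$, the sum of these bounds is $o(1)$. This proves the assertion about the empty coloring.

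For general $\varphi$ we need a much smaller failure probability. Let $w = n d^{-5\eta}$, and let ${\mathcal E}$ be the event that there exists a family of heavy configurations whose sets $S$ are pairwise disjoint and have total size at least $w$. By the independence noted above,
\begin{eqnarray*}
Pr({\mathcal E}) &\leq& e^{-Bw} \prod_{(S, \sigma)} \left(1 + e^{B|S|} \, Pr((S, \sigma) \textrm{ is heavy})\right) \\
&\leq& \exp \Big\{- Bw + \sum_{1 \leq m \leq m_0} \big(e y_m^{1/4}\big)^{Bm} \Big\} \leq \exp \{1 - n d^{\eta}\} = o(d^{-n}) \,.
\end{eqnarray*}
The first inequality is seen by expanding the product, in which each family of total size at least $w$ contributes at least $e^{Bw}$ times the probability that all its members are heavy.

Hence, a.a.s. ${\mathcal E}$ fails for every $\varphi$, and so does its analogue for the lower loss. For each of the two kinds of loss, choose an inclusion-maximal family of heavy configurations with pairwise disjoint sets $S$. Let $W(\varphi)$ be the union of the sets $S$ in both families. Then $|W(\varphi)| \leq 2w$. By maximality, if $S \cap W(\varphi) = \emptyset$, then both the upper and the lower loss of $(S, \sigma)$ are less than $B|S|/2$.
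\end{proof}

\bigskip

\noindent \textbf{Proof of Theorem~\ref{th::Alice}}
Let $G$ be a graph which satisfies the conclusions of Lemmas~\ref{lem::sparse}, \ref{lem::lists} and~\ref{lem::loss}, and let $k \geq k_0$. Until the game ends, every uncolored vertex has an available color, so Alice may select any uncolored vertex. All times mentioned below are times which the game actually reaches.

We first introduce some terminology. Let $t_j = jN$. \emph{Phase $j$} consists of the times $t_j \leq t < t_{j+1}$; only phases $0, \ldots, K-1$ can contain a time at which some vertex is uncolored. For these phases, let $\varphi_j$ be the partial coloring at time $t_j$, and write $Q_j$, $A_j$ and $B_j$ for $Q(\varphi_j)$, $A(\varphi_j)$ and $B(\varphi_j)$. Let $\ell_j(v,t)$ be the number of colors of $Q_j$ which are available at $v$ at time $t$. Set
$$
W_j = W(\varphi_j) \cup \{v \in V : \ell_j(v, t_j) < A_j\} \,.
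$$
By Lemmas~\ref{lem::lists} and~\ref{lem::loss}, we have $|W_j| \leq 3 n d^{-5\eta}$ and $W_0 = \emptyset$.

If $t_j \leq t < t_{j+2}$ and $v \notin W_j$ is uncolored at time $t$, then the \emph{$j$-deficit} of $v$ at time $t$ is
$$
\big(A_j - \ell_j(v,t)\big)/B_j \,.
$$
It is at most $0$ at time $t_j$. The \emph{danger} of an uncolored vertex at time $t$ is the maximum of $0$ and all the deficits it has had up to and including time $t$. Thus the danger of a vertex is $0$ at time $0$ and never decreases.

For an integer $r \geq 0$, a time is \emph{$r$-busy} if some uncolored vertex has danger greater than $r$. An \emph{$r$-period} is a maximal interval of consecutive $r$-busy times. For an interval $I$ of times, let $|I|$ be the number of times in $I$, and let $X_r(I)$ be the set of vertices which, at some time in $I$, are uncolored and have danger greater than $r$. Note that every $(r+1)$-period is contained in an $r$-period, and that the sets $X_r(I)$ are pairwise disjoint as $I$ ranges over the $r$-periods. Finally, let $r^* = 100/\eta$ and $M = n d^{-50}$. A vertex is declared \emph{critical} as soon as its danger exceeds $r^*$.

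We can now describe Alice's strategy. When it is her turn at a time $t$ in phase $j$, she follows the first applicable rule.

\bigskip

\noindent \textbf{Rule I:} If $t$ belongs to an $r^*$-period in which at most $M$ vertices have been declared critical so far, she plays according to Lemma~\ref{lem::activation}. She restarts the strategy of that lemma in every $r^*$-period.

\medskip

\noindent \textbf{Rule II:} If $t$ is $0$-busy, she selects an uncolored vertex of maximum danger.

\medskip

\noindent \textbf{Rule III:} She selects an uncolored vertex of $W_j$ if there is one, and an arbitrary uncolored vertex otherwise.

\bigskip

In order to prove that this is a winning strategy, we first show that busy periods are short.

\begin{claim} \label{cl::length}
For every $0 \leq r \leq r^*$, every $r$-period $I$ satisfies $|I| \leq 16 |X_r(I)|$. Moreover, at most $16 K m_0$ times are $0$-busy.
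\end{claim}

\begin{proof}
Alice moves at no fewer than $(|I| - 2)/2$ of the times in $I$, always by Rule I or Rule II. A move by Rule II colors a vertex of $X_r(I)$. Every $r^*$-period $J$ which meets $I$ is contained in $I$, and by Lemma~\ref{lem::activation}(i) she makes at most $6 |X_{r^*}(J)|$ moves by Rule I during $J$. The sets $X_{r^*}(J)$ are disjoint subsets of $X_r(I)$. Hence $|I| \leq 2 + 14 |X_r(I)| \leq 16 |X_r(I)|$.

For each $j$, apply Lemma~\ref{lem::lists} with $\varphi = \varphi_j$ and with $\psi$ the last position of the game before time $t_{j+2}$. It shows that at most $m_0$ vertices ever have a positive $j$-deficit. Thus at most $K m_0$ vertices ever have positive danger, and the second assertion follows by summing the first over all $0$-periods.
\end{proof}

\begin{claim} \label{cl::decay}
Every $r^*$-period $J$ satisfies $|X_{r^*}(J)| \leq M$.
\end{claim}

\begin{proof}
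Let $0 \leq r < r^*$ and let $I$ be an $r$-period whose first time is $t'$. Note that $t' \geq 1$, and that $|I| \leq 16 K m_0$ by Claim~\ref{cl::length}. We will prove that
\begin{equation} \label{eq::decay}
|X_{r+1}(I)| \leq K d^{-\eta} |I| \,.
\end{equation}
Every $v \in X_{r+1}(I)$ has danger at most $r$ at time $t' - 1$. Hence, for some $j$, its $j$-deficit exceeds $r+1$ at some time in $I$. Suppose for a contradiction that~\eqref{eq::decay} fails. Then the same $j$ serves for all vertices of some set $S \subseteq X_{r+1}(I)$ of size $\lceil d^{-\eta} |I| \rceil \leq m_0$. The vertices of $S$ are uncolored at time $t_j$ and lie outside $W_j$.

At time $\max \{t' - 1, t_j\}$, every vertex of $S$ has $j$-deficit at most $r$. Let $\sigma$ be the partial coloring formed by the moves $t \in I$ with $t > t_j$. These moves take more than $B_j$ available colors of $Q_j$ away from each vertex of $S$. Since $\sigma$ colors at most $|I| \leq d^{\eta} |S|$ vertices, $(S, \sigma)$ is a configuration for $\varphi_j$ whose loss exceeds $B_j |S|$. This contradicts Lemma~\ref{lem::loss} and proves~\eqref{eq::decay}.

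By~\eqref{eq::decay} and Claim~\ref{cl::length}, every $(r+1)$-period $J \subseteq I$ satisfies
$$
\max \{|J|, |X_{r+1}(J)|\} \leq 16 K d^{-\eta} |I| \leq d^{-\eta/2} |I| \,.
$$
Every $0$-period has length at most $n$. It follows by induction that every $r^*$-period $J$ satisfies $|X_{r^*}(J)| \leq n d^{- r^* \eta/2} = M$.
\end{proof}

By Claim~\ref{cl::decay}, Alice follows Rule I throughout every $r^*$-period. Lemma~\ref{lem::activation}(ii) therefore applies to every critical vertex for as long as it is uncolored.

Next, we observe that if the game reaches time $t_{j+1}$, then all vertices of $W_j$ are colored by that time. Indeed, by Claim~\ref{cl::length}, the number of moves which Alice makes by Rule III during phase $j$ is at least
$$
(N-1)/2 - 16 K m_0 \geq 3 n d^{-5\eta} \geq |W_j| \,.
$$

Finally, suppose for a contradiction that at some time $t$ an uncolored vertex $v$ has no available color. If $t$ lies in phase $0$, let $j = 0$, and otherwise let $j$ be such that $t$ lies in phase $j+1$. In both cases $t_j \leq t < t_{j+2}$, and $v \notin W_j$, either because $W_0 = \emptyset$ or by the preceding observation. We have $\ell_j(v, t_j) \geq A_j$ and $\ell_j(v,t) = 0$, and $\ell_j(v, \cdot)$ decreases by at most one per move. At the first time at which the $j$-deficit of $v$ exceeds $r^*$, the vertex $v$ is critical and still has at least
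$$
A_j - r^* B_j - 1 = (d^{\eta} - r^*) B_j - 1 > 12
$$
available colors. More than $12$ neighbors of $v$ are thus colored after it is declared critical, contrary to Lemma~\ref{lem::activation}(ii). We conclude that Alice wins the game. Since no assumption was made about the colors given to the vertices she selects, the second assertion of the theorem follows as well.
{\hfill $\Box$ \medskip\\}

\section{Games with few colors} \label{sec::few}

In this section we prove Theorem~\ref{th::Bob}. Bob's aim is to stop almost every color class from growing much beyond $s$ vertices. Since $G(n,p)$ has independent sets of size close to $2s$, he must prevent Alice from steering a class towards one of them. We will see that, once a class has almost $s$ vertices, all of its large extensions rely on a single set of $O(s)$ vertices, most of which Bob can block.

\bigskip

\noindent \textbf{Proof of Theorem~\ref{th::Bob}}
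Let $\delta = \min \{\varepsilon/5, 1/100\}$ and set
$$
a = \lceil (1 - \delta/8) s \rceil, \qquad f = \lceil \delta s \rceil, \qquad D = \lceil 400/\delta^2 \rceil, \qquad m = \lceil \delta^2 n/(10 s) \rceil \,.
$$
By~\eqref{eq::s}, we have $s \to \infty$, and $V$ has at most $d^a \leq d^s$ subsets of size $a$ and at most $d^f$ subsets of size $f$. We first show that a.a.s. $G = G(n,p)$ satisfies the following three properties.
\begin{description}
\item [(a)] For every set $C$ of size $a$ there exists a set $Y(C) \subseteq \overline{N}(C)$ of size at most $9s/\delta$ such that $\overline{N}(C) \setminus Y(C)$ contains no independent set of size $f$.
\item [(b)] For all disjoint sets $C$ and $F$ of sizes $a$ and $f$, fewer than $s \log^2 d$ vertices of $\overline{N}(C) \setminus F$ have fewer than $D$ neighbors in $F$.
\item [(c)] There are no pairwise disjoint sets $U, C_1, \ldots, C_m$ such that $|U| \geq \delta n$ and, for every $1 \leq i \leq m$, both $|C_i| \leq (1 - \delta/16) s$ and $|U \cap \overline{N}(C_i)| \leq 2 s \log^2 d$.
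\end{description}

For (a), let $L = \lceil 8/\delta^2 \rceil$. The probability that, for some set $C$ of size $a$, the set $\overline{N}(C)$ contains $L$ pairwise disjoint independent sets of size $f$ is at most
$$
d^s \left[d^f (1-p)^{af + \binom{f}{2}}\right]^L \leq d^s \left[d^{- \delta f/4}\right]^L \leq d^{-s} = o(1) \,,
$$
where the first inequality holds since $a + (f-1)/2 \geq (1 + \delta/4) s$. We may thus take $Y(C)$ to be the union of a maximal family of pairwise disjoint independent sets of size $f$ in $\overline{N}(C)$. Its size is at most $(L-1) f \leq 9s/\delta$.

For (b), fix $C$ and $F$, and note that $fp \leq \log d$. A vertex outside $C \cup F$ has no neighbor in $C$ and fewer than $D$ neighbors in $F$ with probability at most
$$
(1-p)^a \sum_{i < D} (fp)^i (1-p)^{f-i} \leq d^{-1 + \delta/8} \cdot d^{-\delta} \cdot D \left(\frac{\log d}{c}\right)^D \leq \frac{1}{d} \,,
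$$
independently of all other such vertices. The expected number of these vertices is at most $n/d \leq s$. By~\eqref{eq::upper}, there are at least $s \log^2 d$ of them with probability at most $e^{- s \log^2 d} = o(d^{-2s})$. A union bound over $C$ and $F$ proves (b).

For (c), fix sets $U, C_1, \ldots, C_m$ of the stated sizes; there are at most $(m+2)^n \leq d^n$ choices. The random variables $|U \cap \overline{N}(C_i)|$ are independent and binomial, and each has expectation at least
$$
\delta n d^{-1 + \delta/16} \geq s d^{\delta/20} \geq 4 s \log^2 d \,.
$$
By~\eqref{eq::lower}, the probability that all of them are at most $2 s \log^2 d$ is at most
$$
\exp \{- m s d^{\delta/20}/8\} \leq \exp \{- \delta^2 n d^{\delta/20}/80\} = o(d^{-n}) \,,
$$
which proves (c).

\medskip

Now let $G$ satisfy (a), (b) and (c), and let $k \leq (1 - 5\delta) n/s$. Once the class of a color $i$ has at least $a$ vertices, let $C^i$ be the set of its first $a$ vertices and let $Y_i = Y(C^i)$. From then on, let $Y_i'$ denote the set of vertices of $Y_i$ which are neither in the current class of $i$ nor adjacent to it. This set only shrinks as the game goes on.

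Bob plays as follows. He chooses the color which Alice has just used, provided that it is available at some uncolored vertex, and otherwise he chooses any color which is. Having chosen a color $i$, he assigns it to an uncolored vertex at which it is available and which, subject to this, has as many neighbors in $Y_i'$ as possible. If $Y_i'$ is not yet defined, then any legal vertex will do.

Suppose for a contradiction that the game reaches a position in which the set $U$ of uncolored vertices has size exactly $\lceil \delta n \rceil$. We consider the game up to this position. A color is \emph{starved} if, at some time, its class has at most $(1 - \delta/16) s$ vertices and it is available at no more than $2 s \log^2 d$ uncolored vertices. By (c), fewer than $m$ colors are starved. By (a), every class has at most $a + 9s/\delta + f \leq 10 s/\delta$ vertices. Hence the classes of the starved colors contain at most $\delta n$ vertices in total.

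Let $i$ be a color which is not starved. We claim that its class has at most $(1 + 2\delta) s$ vertices, and may assume that it has more than $s$. Consider the moves which add a vertex to this class while its size is between $a$ and $(1 - \delta/16) s$. There are at least $\delta s/16 - 1$ such moves. Since $i$ is not starved, Bob is able to repeat the color $i$ throughout this range, so Alice never makes two of these moves in succession. It follows that at least $\delta s/40$ of them are made by Bob.

Suppose that $|Y_i'| \geq f$ just before one of these moves of Bob, and let $F \subseteq Y_i'$ be a set of size $f$. The color $i$ is available at more than $2 s \log^2 d \geq s \log^2 d + f$ uncolored vertices, all of which lie in $\overline{N}(C^i)$. By (b), one of them has at least $D$ neighbors in $F$. Bob's move thus removes at least $D$ vertices from $Y_i'$. This cannot happen $\delta s/40$ times, because $D \delta s/40 \geq 10 s/\delta > |Y_i|$. Therefore $|Y_i'| < f$ holds by the time the class has $\lfloor s \rfloor$ vertices. Every vertex which joins the class afterwards belongs to $Y_i'$ or to $\overline{N}(C^i) \setminus Y_i$. Those of the second kind form an independent set, so by (a) there are fewer than $f$ of them. The class therefore has at most $s + 2(f-1) \leq (1 + 2\delta) s$ vertices, as claimed.

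Counting the colored vertices, we obtain
$$
n - \lceil \delta n \rceil \leq k (1 + 2\delta) s + \delta n \leq (1 - 2\delta) n \,,
$$
which is false for large $n$. The game thus ends while more than $\delta n$ vertices are uncolored, and Bob wins.
{\hfill $\Box$ \medskip\\}

\section{Concluding remarks and open problems} \label{sec::openprob}

\noindent \textbf{Sharper bounds}. We have shown that the outcome of the coloring game on $G(n,p)$ changes when the number of colors is $(1+o(1)) n/\log_b (np)$, as the probabilistic intuition predicts. Our arguments say little about the error term. It would be interesting to determine the second order term of $\chi_g(G(n,p))$, and to find out whether this parameter is concentrated on a bounded number of values when $np$ is a large constant.

\medskip

\noindent \textbf{Other random graphs}. We expect that the game chromatic number of a random $d$-regular graph is also $(1+o(1)) d/\log d$, provided that $d \to \infty$ and $d = o(n)$. Our proofs of Lemmas~\ref{lem::lists} and~\ref{lem::loss} use the independence of the edges, so they do not apply directly to this model. Random bipartite graphs, which were also considered in~\cite{BFS}, present a different difficulty. The proof of Theorem~\ref{th::Bob} can neglect the starved colors because every class has $O(s)$ vertices, whereas in a bipartite graph a single class may be very large.

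\medskip

\noindent \textbf{Efficient strategies}. Both of our strategies refer to maximal families of configurations, namely, those which define $W(\varphi)$ and $Y(C)$, and we do not know how to find these quickly. Is there a strategy for Alice which can be computed in polynomial time and which a.a.s. wins on $G(n,p)$ with $(1+o(1)) n/\log_b (np)$ colors, for every $p$ in the range of Corollary~\ref{cor::main}?

\begin{thebibliography}{99}

\bibitem{BGKZ}
T. Bartnicki, J. Grytczuk, H. A. Kierstead and X. Zhu, The map-coloring game, \emph{American Mathematical Monthly} 114 (2007), 793--803.

\bibitem{Bodlaender}
H. L. Bodlaender, On the complexity of some coloring games, \emph{International Journal of Foundations of Computer Science} 2 (1991), 133--147.

\bibitem{BFS}
T. Bohman, A. Frieze and B. Sudakov, The game chromatic number of random graphs, \emph{Random Structures and Algorithms} 32 (2008), 223--235.

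\bibitem{Bol}
B. Bollob\'as, The chromatic number of random graphs, \emph{Combinatorica} 8 (1988), 49--55.

\bibitem{CE}
V. Chv\'atal and P. Erd\H{o}s, Biased positional games, \emph{Annals of Discrete Mathematics} 2 (1978), 221--229.

\bibitem{FKKT}
U. Faigle, W. Kern, H. A. Kierstead and W. T. Trotter, On the game chromatic number of some classes of graphs, \emph{Ars Combinatoria} 35 (1993), 143--150.

\bibitem{FHL}
A. Frieze, S. Haber and M. Lavrov, On the game chromatic number of sparse random graphs, \emph{SIAM Journal on Discrete Mathematics} 27 (2013), 768--790.

\bibitem{Gardner}
M. Gardner, Mathematical games, \emph{Scientific American}, April 1981.

\bibitem{HKT}
D. Hefetz, M. Krivelevich and W. E. Tan, Waiter-Client and Client-Waiter planarity, colorability and minor games, \emph{Discrete Mathematics} 339 (2016), 1525--1536.

\bibitem{JLR}
S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

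\bibitem{KS}
R. Keusch and A. Steger, The game chromatic number of dense random graphs, \emph{Electronic Journal of Combinatorics} 21(4) (2014), P4.47.

\bibitem{Kierstead}
H. A. Kierstead, A simple competitive graph coloring algorithm, \emph{Journal of Combinatorial Theory, Series B} 78 (2000), 57--68.

\bibitem{KT}
H. A. Kierstead and W. T. Trotter, Planar graph coloring with an uncooperative partner, \emph{Journal of Graph Theory} 18 (1994), 569--584.

\bibitem{L1}
T. \L uczak, The chromatic number of random graphs, \emph{Combinatorica} 11 (1991), 45--54.

\bibitem{L2}
T. \L uczak, A note on the sharp concentration of the chromatic number of random graphs, \emph{Combinatorica} 11 (1991), 295--297.

\end{thebibliography}

\end{document}
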